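\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\I}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Normal forms \& Floquet exponents]{Moser's normal form under optimal conditions on the Floquet exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moser's normal form describes the analytic perturbations of a vector field with a reducible invariant torus whose frequencies and Floquet exponents are Diophantine. For every Bruno frequency vector, and for a larger class of vectors, we determine exactly which Floquet matrices admit this normal form. The dimensions and the Jordan form are arbitrary. The two Melnikov conditions turn out to be of different natures. The first Melnikov divisors must satisfy a condition on nested convex sets, which is Bruno's for two frequencies and strictly weaker for three or more. The second Melnikov divisors need no summability: it is necessary and sufficient that they be subexponential. When they decay exponentially, the loss of analyticity is comparable to their rate of decay.
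\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Moser's normal form}
Let $n\ge2$, $m\ge1$, $\alpha\in\R^n$, and let $A$ be a real $m\times m$ matrix. Write $\U(\alpha,A)$ for the set of germs of analytic vector fields along $\T^n\times\{0\}\subset\T^n\times\R^m$ such that
\[u(\theta,r)=(\alpha+O(r),\ Ar+O(r^2)).\]
Suppose that $A$ is diagonalizable and that its eigenvalues, together with $\alpha$, are Diophantine. Moser \cite{Mo} showed that each analytic $v$ near a given $u^0\in\U(\alpha,A)$ can be written
\begin{equation}\label{nf}
v=g_*u+\lambda,\qquad g=(\varphi(\theta),R_0(\theta)+R_1(\theta)r),\qquad \lambda=(\beta,b+Br),
\end{equation}
with $u\in\U(\alpha,A)$ and a counter term $\lambda$ in a finite dimensional space $\Lambda$. Massetti \cite[Theorems 1.1 and 2.1]{Ma} derives this from an inverse function theorem, with smooth dependence on $v$ and an arbitrarily small loss of analyticity. Wagener \cite{Wa} treats general matrices and other regularity classes, again under Diophantine hypotheses. We ask for which pairs $(\alpha,A)$ the theorem is true.

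We make no assumption on the Jordan form of $A$. Let $a_1,\dots,a_p$ be its distinct eigenvalues and $E_1,\dots,E_p\subset\C^m$ its generalized eigenspaces. Fix a scalar product on $\R^m$ whose Hermitian extension makes the $E_i$ orthogonal, give matrices the Hilbert--Schmidt product, and put
\[\Lambda=\{(\beta,b+Br):\ A^*b=0,\ [A^*,B]=0\}.\]
For diagonalizable $A$ this is Moser's space. With $\av{\cdot}$ the average on $\T^n=\R^n/2\pi\Z^n$, we call $g$ \emph{normalized} if
\begin{equation}\label{norm}
\av{\varphi-\id}=0,\qquad \av{R_0}\perp\ker A,\qquad \av{R_1}-I\perp\ker[A,\cdot\,].
\end{equation}
A map has \emph{width} $s$ if it is holomorphic and bounded for $|\operatorname{Im}\theta_i|<s$, $|r_i|<s$; for $g$ this refers to $g-\id$. The sup norm there is $\|\cdot\|_s$, and $\V_s$ is the complex Banach space of vector fields of width $s$.

\subsection{Persistence of tori: arithmetic conditions}
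For $k\in\Z^n\setminus\{0\}$, of length $|k|=\sum|k_i|$, the tangential, first Melnikov and second Melnikov divisors are
\[d_0(k)=|k\cdot\alpha|,\qquad d_1(k)=\min_{a_i\ne0}|\I k\cdot\alpha-a_i|,\qquad d_2(k)=\min_{i\ne i'}|\I k\cdot\alpha-a_i+a_{i'}|,\]
with $\min\emptyset=+\infty$. Such a function $d$ is \emph{subexponential} if it does not vanish and $\log^+(1/d(k))=o(|k|)$. It satisfies \emph{Bruno's condition} if
\[\sum_{\nu\ge0}2^{-\nu}\max_{0<|k|\le2^\nu}\log^+\frac1{d(k)}<\infty .\]
We put
\[\delta=\delta(\alpha,A)=\limsup_{|k|\to\infty}\frac1{|k|}\log^+\frac1{d_2(k)},\]
with $\delta=\infty$ if $d_2$ vanishes somewhere. Thus $\delta=0$ means that $d_2$ is subexponential.

We need one more condition. Let $Q_\sigma=[-\sigma,\sigma]^n$, let $h_D(k)=\sup_{y\in D}k\cdot y$ be the support function of $D\subset\R^n$, and let $\ell_j=(3/2)^j$. We say that $k$ has \emph{level} $j$ if $\ell_j\le\log(1/d(k))<\ell_{j+1}$.

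\begin{defn}\label{defC}
The function $d$ satisfies \emph{condition} (C) if it does not vanish and, for every $\sigma>0$, there are $J$ and nonempty compact convex sets $Q_\sigma\supset C_J\supset C_{J+1}\supset\cdots$ such that
\begin{equation}\label{C}
h_{C_j}(k)-h_{C_{j+1}}(k)\ge\ell_j\qquad\text{for all $j\ge J$ and all $k$ of level $j$.}
\end{equation}
\end{defn}

Bruno's condition implies (C), with cubes for the $C_j$, and (C) implies subexponentiality. For $n=2$, (C) is equivalent to Bruno's condition (Appendix \ref{appC}).

For vector fields on $\T^n$, where there is no normal direction, Bruno's condition is sufficient; see \cite{Po,CLGMM}. Its optimality for two frequencies goes back to Yoccoz \cite{Yo,PMY}. Argentieri and Corsi \cite{AC} linearized diffeomorphisms of higher dimensional tori under a weaker condition, by letting the loss of analyticity depend on the direction. Definition \ref{defC} is a convex version of their idea.

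In the presence of Floquet exponents, Bruno-type hypotheses were used by R\"ussmann \cite{Ru} and Gentile \cite{Ge} for lower dimensional tori, by Ponce \cite{Pon} for fibered holomorphic maps, and by Chavaudret and Marmi \cite{CM} for linear cocycles. For one-frequency Schr\"odinger cocycles with small potential and Diophantine frequency, Avila and Jitomirskaya \cite{AJ} showed that only exponentially small resonances can obstruct reducibility. This is the closest precedent we know for our result on $d_2$. Bourgain \cite{Bo} constructs tori without a second Melnikov condition, but does not reduce their normal dynamics.

\subsection{Main results}

\subsubsection{Sufficient conditions}

\begin{main}\label{A}
There is a constant $c=c(n,m)$ with the following property. Suppose that $d_0$ and $d_1$ satisfy {\rm(C)}, that $0<s'<s-c\delta$, and that $u^0\in\U(\alpha,A)\cap\V_s$ is real. Then there is a holomorphic map $v\mapsto(g,u,\lambda)$, from a neighborhood of $u^0$ in $\V_s$ to triples of width $s'$, such that
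\[v=g_*u+\lambda,\qquad u\in\U(\alpha,A),\quad\lambda\in\Lambda,\quad g\text{ normalized}.\]
It sends $u^0$ to $(\id,u^0,0)$ and real fields to real triples. If moreover $s'>c\delta$, the triple is unique near $(\id,u^0,0)$.
\end{main}

In particular, if $d_2$ is only subexponential, the whole conclusion holds for all $0<s'<s$.

\subsubsection{Necessary conditions}
For the converse we use a much weaker property. It involves only real perturbations of the linear field, and neither uniqueness nor regularity. We say that $\mathrm P(s,s')$ holds if, for every $\rho>0$, each real $v$ close enough to $(\alpha,Ar)$ in $\V_s$ has a real normal form \eqref{nf} with $\|g-\id\|_{s'}+|\lambda|<\rho$.

\begin{main}\label{B}
Let $\alpha$ and $A$ be arbitrary.
\begin{enumerate}
\item If $0<s'<s$ and $\mathrm P(s,s')$ holds, then $\delta\le s-s'$.
\item If for every $s>0$ there is $s'\in(0,s)$ such that $\mathrm P(s,s')$ holds, then $d_0$ and $d_2$ are subexponential and $d_1$ satisfies {\rm(C)}.
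\end{enumerate}
\end{main}

So when $d_0$ and $d_1$ satisfy (C), the least possible loss of width lies between $\delta$ and $c\delta$. Together, Theorems \ref{A} and \ref{B} give the exact condition on the Floquet matrix.

\begin{main}[Optimal Melnikov conditions]\label{Cthm}
Let $\alpha$ be a Bruno vector, or more generally let $d_0$ satisfy {\rm(C)}. For every real matrix $A$ the following are equivalent:
\begin{enumerate}
\item[(a)] $d_1$ satisfies {\rm(C)} and $d_2$ is subexponential;
\item[(b)] the map of Theorem \ref{A} exists for all $0<s'<s$ and all $u^0$;
\item[(c)] for every $s>0$ there is $s'\in(0,s)$ such that $\mathrm P(s,s')$ holds.
\end{enumerate}
\end{main}

In two cases the hypothesis on $\alpha$ can be removed.

\begin{main}\label{D}
Suppose that $n=2$ or that $\det A=0$. For every $\alpha$, statement {\rm(b)} holds if and only if $d_0$ and $d_1$ satisfy {\rm(C)} and $d_2$ is subexponential.
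\end{main}

Two things are not proved here. When $n\ge3$ and $A$ is invertible, we do not show that (C) is necessary for the tangential divisors $d_0$. We also do not determine the best constant $c$.

\subsection{An application to foci and centers}
The two Melnikov conditions are already different for $m=2$. In Section \ref{app} we construct, for every Diophantine $\alpha$, a number $x$ such that the normal form holds for the Floquet exponents $-\eta\pm\I x/2$, $\eta\ne0$, and fails for $\pm\I x$. The divisors $k\cdot\alpha\pm x$ are second Melnikov divisors in the first case and first Melnikov divisors in the second. They violate Bruno's condition, and even (C).

\section{The normal form of Moser}\label{suff}

We prove Theorem \ref{A} by a Newton scheme. Resonant terms coming from $d_0$ or $d_1$ are made small by shrinking the complex domain. Doing the same for $d_2$ could exhaust the domain. Instead we use the fact that a product of second Melnikov terms which returns to its initial eigenspace is either constant or tangentially resonant. This lets us make these terms small by rescaling the $E_i$.

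\subsection{Complex extensions}
For $f=\sum f_ke^{\I k\cdot\theta}$, $y\in\R^n$ and $D\subset\R^n$, put
\[|f|_y=\sum_k|f_k|e^{k\cdot y},\qquad |f|_D=\sup_{y\in D}|f|_y .\]
These are algebra norms. The norms $|\cdot|_{Q_s}$ and $\|\cdot\|_s$ bound each other up to an arbitrarily small loss of width. We have
\begin{equation}\label{cauchy}
|f_k|\le e^{-h_D(k)}|f|_D,\qquad |\partial_{\theta_i}f|_D\le2\sigma^{-1}|f|_{D+Q_\sigma}.
\end{equation}
Let $s''<s$ and $y\in Q_{s''}$. By Taylor's formula and Cauchy's estimates, $v(\theta+\xi(\theta),R_0(\theta))$ is a holomorphic function, for the norm $|\cdot|_y$, of $v\in\V_s$ and of $(\xi,R_0)$ in a small $|\cdot|_y$-ball. The radius and the bounds are uniform in $y$, and the same holds for the derivatives of $v$.

Split vectors and matrices into blocks $f^i\in E_i$ and $F^{ii'}:E_{i'}\to E_i$. For $w\in\R^p$ put
\[|f|_{y,w}=\sum_ie^{w_i}|f^i|_y,\qquad|F|_{y,w}=\sum_{i,i'}e^{w_i-w_{i'}}|F^{ii'}|_y .\]
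These norms are submultiplicative. If $w\in[0,L]^p$, they agree with $|\cdot|_y$ up to a factor $p^2e^L$.

\subsection{The normal form equations}
We work with the embedding $K=(\varphi,R_0)$ and a frame along it, as in the parametrization method \cite{LGJV}. Write $R=R_1$, $V=v-\lambda$, $\partial_\alpha=\alpha\cdot\partial_\theta$, $\iota z=(0,z)$ and $K^0(\theta)=(\theta,0)$. For $K$ near $K^0$ define $\cE$, $U$ and $M$ by
\[\cE=V\circ K-\partial_\alpha K,\qquad (V'\circ K)\iota=K'U+\iota M.\]
The matrices $U$ and $M$ are holomorphic functions of $(v,K,K',\lambda)$, in the sense above. Expanding $V\circ g=g'u$ to first order in $r$ shows that \eqref{nf} is equivalent to
\begin{equation}\label{eqs}
\cE=0,\qquad\partial_\alpha R=MR-RA .
\end{equation}

\subsection{Cohomological equations}
Consider the operators
\[\cL_0=\partial_\alpha,\qquad\cL_1=\partial_\alpha-A,\qquad\cL_2=\partial_\alpha-[A,\cdot\,]\]
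on functions with values in $\C^n$, in $\C^m$ and in matrices. On each block of each Fourier mode they act as a scalar plus a fixed nilpotent map of order less than $2m$. The scalars are $\I k\cdot\alpha$, $\I k\cdot\alpha-a_i$ and $\I k\cdot\alpha-a_i+a_{i'}$.

Given $\ell$, call such a component \emph{resonant} if $k\ne0$ and the scalar has modulus at most $e^{-\ell}$. Let $\Pi_\nu$ be the projection onto the resonant components. Let $\mu_0f=\av f$, and let $\mu_1f$ and $\mu_2f$ be the orthogonal projections of $\av f$ onto $\ker A^*$ and $\ker[A^*,\cdot\,]$. Note that $\mu_2f$ is block diagonal. Let $G_\nu$ be zero on the resonant components, the inverse of $\cL_\nu$ on the other components with $k\ne0$, and its Moore--Penrose inverse on constants. Then
\begin{equation}\label{green}
\cL_\nu G_\nu=I-\Pi_\nu-\mu_\nu .
\end{equation}

All these operators respect modes, blocks and complex conjugation. Hence, in each of the norms $|\cdot|_y$ and $|\cdot|_{y,w}$, the operators $\Pi_\nu$ and $\mu_\nu$ are uniformly bounded, and for large $\ell$
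\[\|G_\nu\|\le e^{\kappa\ell},\qquad\kappa=2m .\]
If $d_0$ and $d_1$ are subexponential, then $G_0$ and $G_1$ are also bounded from any width to any smaller one, uniformly in $\ell\le\infty$. For $G_2$ this holds when the loss of width exceeds $\delta$.

\subsection{The linearized problem}
Suppose that $R$ is invertible and
\begin{equation}\label{red}
\partial_\alpha R=MR-R(A+F).
\end{equation}
Let a $\C^{n+m}$-valued function $f$ and a matrix function $q$ be given. For
\[\zeta=(\dot\lambda,x_0,z_0)\in\Lambda\times\C^n\times\ker A\]
define $f_0,f_1$ by $f-\dot\lambda\circ K=K'f_0+\iota Rf_1$, and then set
\begin{equation}\label{lin}
\begin{aligned}
Z_1&=f_1+Fz,& z&=z_0+G_1Z_1,\\
Z_0&=f_0+URz,& x&=x_0+G_0Z_0,\\
\dot K&=K'x+\iota Rz,\qquad& Z_2&=q+R^{-1}\dot MR .
\end{aligned}
\end{equation}
Here $\dot M$ is the derivative of $M$ in the direction $(\dot K,\dot\lambda)$, and the first line is solved by $Z_1=(I-FG_1)^{-1}(f_1+Fz_0)$. From $(V'\circ K)K'=\partial_\alpha K'+\cE'$, \eqref{green} and \eqref{red} we get
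\begin{multline}\label{ident}
f+(V'\circ K)\dot K-\partial_\alpha\dot K-\dot\lambda\circ K
=K'(Z_0-\cL_0x)+\iota R(Z_1-\cL_1z)+\cE'x\\
=K'(\Pi_0+\mu_0)Z_0+\iota R(\Pi_1+\mu_1)Z_1+\cE'x .
\end{multline}
Writing $\dot K=(\dot\varphi,\dot R_0)$, we impose on $\zeta$ the square affine system
\begin{equation}\label{fin}
\mu_0Z_0=0,\quad\mu_1Z_1=0,\quad\mu_2Z_2=0,\quad\av{\dot\varphi}=0,\quad\av{\dot R_0}\perp\ker A .
\end{equation}

\begin{lemma}\label{finite}
Let $d_0,d_1$ be subexponential and $0<s_1<s$. Suppose that $\|v-u^0\|_s$ and $|\lambda|$ are small enough, and that so are $K-K^0$, $R-I$, $F$ and the operator $FG_1$ for the norm $|\cdot|_{Q_{s_1}}$. Then the linear part of \eqref{fin} is invertible. The smallness required and the bound on the inverse do not depend on $\ell$.
\end{lemma}

\begin{proof}
Take $f=0$, $q=0$ and $(v,K,\lambda,R,F)=(u^0,K^0,0,I,0)$. Then $Z_1=-\dot b$ and $G_1\dot b=0$, so $z=z_0$, and the last two conditions read $x_0=0$, $z_0=0$. When these hold, $\dot K=0$ and $(\mu_\nu Z_\nu)_\nu=-\dot\lambda$. So the linear part is triangular, with diagonal blocks $\pm I$.

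In general its entries are averages of expressions built from finitely many products and derivatives and the operators $G_0$, $G_1$, $(I-FG_1)^{-1}$. Spend a fixed fraction of the width $s_1$ on each derivative and on each $G_0$, $G_1$. This shows that the entries are bounded, and continuous at the point above, uniformly in $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $W=10\kappa m$. The constant $T=T(n,m)$ is chosen below, and $c=2T$. Pick $s_1,s_2$ with $s'<s_1$ and $s_1+2T\delta<s_2<s$.

By Lemma \ref{propC} there are decreasing symmetric convex sets $C_j$, $j\ge J-1$, inside an arbitrarily small cube, such that \eqref{C} holds whenever $\min(d_0,d_1)(k)\le e^{-\ell_j}$. Put
\[\sigma_j=s_2+2\sum_{i\ge j}e^{-\ell_i},\qquad D_j=Q_{\sigma_j}+3TC_{j-1},\qquad D_j'=Q_{\sigma_j-e^{-\ell_j}}+3TC_{j-1},\]
and $\eps_j=e^{-T\ell_j}$. We take the cube small and $J$ large, so that for $j\ge J$
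\[Q_{s_2}\subset D_{j+1}\subset D_j'\subset D_j\subset Q_{(s+s_2)/2}.\]

At step $j$ we write $\ell=\ell_j$ and $\eps=\eps_j$. The notation $X\lesssim Y$ means that $X\le e^{c_0\ell}Y$ when $J$ is large. Here $c_0$ depends only on $n$ and $m$, \emph{not on} $T$, while $J$ may depend on all the data. The notation is used finitely many times, so one $c_0$ serves throughout. We fix $T=2c_0+10\kappa m$. Then $X\lesssim\eps$ implies $X\le e^{-10\kappa m\ell}$, and $X\lesssim\eps^2$ implies $X\le\eps_{j+1}$.

If $k\ne0$ and $\min(d_0,d_1)(k)\le e^{-\ell_{j-1}}$, then $h_{D_j'}(k)-h_{D_{j+1}}(k)\ge2T\ell+e^{-\ell}|k|$. By \eqref{cauchy}, a function $f$ with only such modes satisfies
\begin{equation}\label{cut}
|f|_{D_{j+1}}\lesssim\eps^2|f|_{D_j'} .
\end{equation}

For each $j\ge J$ we construct $(K,\lambda,R,F)$ satisfying \eqref{red}, the first two conditions in \eqref{norm}, and the following bounds.
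\begin{enumerate}
\item[(H1)] $|\cE|_{D_j}\le\eps_j$ and $|F|_{Q_{s_1}}\le\eps_j$.
\item[(H2)] For each $y\in D_j$ there is $w\in[0,W\ell_j]^p$ with $|F|_{y,w}\le e^{-3\kappa\ell_j}$.
\item[(H3)] $|R^{\pm1}|_{D_j}\le e^{(2W+2)\ell_j}$.
\item[(H4)] $|K-K^0|_{D_j}+|(K-K^0)'|_{D_j}+|\lambda|+|R-I|_{Q_{s_1}}\le\sum_{J\le i<j}e^{-\ell_i}$.
\end{enumerate}
For $j=J$ take $(K^0,0,I,M-A)$ and $w=0$. The bounds hold when $v$ is close enough to $u^0$. We now pass from $j$ to $j+1$.

\smallskip
\emph{Step 1: moving the torus.} Use \eqref{lin} with $f=\cE$ and $q=F$. By (H2) the Neumann series of $(I-FG_1)^{-1}$ converges in $|\cdot|_{y,w}$. So this operator has norm $\lesssim1$ for $|\cdot|_{D_j}$. Lemma \ref{finite} applies, by (H1) and (H4). The constant term of \eqref{fin} is $\lesssim\eps$, hence so is the solution $\zeta$. Therefore $Z_0,Z_1,x,z,\dot K$ are $\lesssim\eps$ on $D_j$, and $\dot K',\cE'$ are $\lesssim\eps$ on $D_j'$.

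Put $K_+=K+\dot K$ and $\lambda_+=\lambda+\dot\lambda$. By \eqref{ident},
\[\cE_+=K'\Pi_0Z_0+\iota R\Pi_1Z_1+\cE'x+O(|\dot K|^2+|\dot\lambda||\dot K|).\]
So \eqref{cut} gives $|\cE_+|_{D_{j+1}}\lesssim\eps^2$. Equation \eqref{red} now holds with $M_+$ and $\tilde F=F+R^{-1}(M_+-M)R$. Since $\mu_2Z_2=0$,
\begin{equation}\label{Ft}
|\tilde F-F|_{D_j'}\lesssim\eps,\qquad|\mu_2\tilde F|\lesssim\eps^2 .
\end{equation}

\smallskip
\emph{Step 2: removing the nonresonant part of $\tilde F$.} As in \cite{HY}, we remove it exactly. Consider the equation
\begin{equation}\label{fix}
Z=\tilde F+\tilde F\,G_2Z-(G_2Z)\,(\Pi_2+\mu_2)Z .
\end{equation}
We have $|\tilde F|\le2e^{-3\kappa\ell}$ in each norm $|\cdot|_{y,w}$ given by (H2) with $y\in D_j'$, and in the norm $|\cdot|_{Q_{s_1}}$. In each of them the right-hand side of \eqref{fix} contracts the ball of radius $2|\tilde F|$. The iterates of $0$ do not depend on the norm, so we obtain a single solution $Z$. Put
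\[Y=G_2Z,\qquad N=\Pi_2Z,\qquad F_+=N+\mu_2Z,\qquad R_+=R(I+Y).\]
Then $\cL_2Y=\tilde F(I+Y)-(I+Y)F_+$, which is \eqref{red} for $(M_+,R_+,F_+)$.

Since $|Y|_{y,w}\le4e^{-2\kappa\ell}$, we have $|(I+Y)^{\pm1}|_y\le e^{(W+1)\ell}$. This gives (H3). Since $|Z|_{Q_{s_1}}\lesssim\eps$, we get (H4). By \eqref{Ft} and \eqref{fix} we also get $|\mu_2Z|\lesssim\eps^2$.

The modes of $N$ satisfy $\min(d_0,d_2)(k)\le e^{-\ell}$. As $\delta<(s_2-s_1)/2T$, they satisfy $(s_2-s_1)|k|\ge2T\ell$ when $J$ is large. Together with $|N|_{D_j'}\lesssim1$, this gives
\begin{equation}\label{Nin}
|N|_{Q_{s_1}}\lesssim\eps^2,
\end{equation}
and (H1) follows. This is the only use of $d_2$ in the construction.

\smallskip
\emph{Step 3: changing the weights.} Fix $y\in D_{j+1}$, let $w$ be its weight at step $j$, and put $t_{ii'}=e^{w_i-w_{i'}}|F_+^{ii'}|_y$. These numbers are at most $1$. We claim that for distinct indices $i_1,\dots,i_q$, with $q\ge1$,
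\begin{equation}\label{cycle}
t_{i_1i_2}t_{i_2i_3}\cdots t_{i_qi_1}\lesssim\eps^2 .
\end{equation}
The weights cancel in this product. The term $\mu_2Z$ is block diagonal and $\lesssim\eps^2$, so we may replace $F_+$ by $N$. The product then equals $|H|_y$, where
\[H=\prod_{\nu=1}^q\Big(\sum_k|N_k^{i_\nu i_{\nu+1}}|\,e^{\I k\cdot\theta}\Big),\qquad i_{q+1}=i_1 .\]
The differences $a_{i_\nu}-a_{i_{\nu+1}}$ add up to zero. So every mode of $H$ satisfies $|k\cdot\alpha|\le pe^{-\ell}\le e^{-\ell_{j-1}}$. The nonzero modes contribute $\lesssim\eps^2$ by \eqref{cut}. The zero mode is at most $|H|_{Q_{s_1}}\lesssim\eps^2$ by \eqref{Nin}. This proves \eqref{cycle}.

We now apply the classical diagonal scaling of nonnegative matrices \cite{FP}. Let $\vartheta=e^{-5\kappa\ell}$ and give the arrow $i\to i'$ the value $t_{ii'}/\vartheta$. By \eqref{cycle} the product of the values along any cycle is at most $1$. Let $e^{w_i'}$ be the largest product along a path ending at $i$, the empty path included. It is attained on a path without repeated vertices. Hence
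\[0\le w_i'\le5\kappa m\ell,\qquad e^{w_i'-w'_{i'}}\,t_{ii'}\le\vartheta .\]
So $w+w'\in[0,W\ell_{j+1}]^p$ and $|F_+|_{y,w+w'}\le p^2\vartheta\le e^{-3\kappa\ell_{j+1}}$. This is (H2).

\smallskip
\emph{Conclusion.} The triples $(K,R,\lambda)$ converge in $|\cdot|_{Q_{s_1}}$, uniformly in $v$, to a solution of \eqref{eqs}. The weights enter only the estimates. So all the iterates are holomorphic in $v$, real for real $v$, and trivial for $v=u^0$.

Since $\av R$ is near $I$, exactly one matrix $\Gamma$ commuting with $A$ satisfies $\av R\Gamma-I\perp\ker[A,\cdot\,]$, and $\Gamma$ is near $I$. Replacing $R$ by $R\Gamma$ preserves \eqref{eqs} and normalizes $g$. After shrinking the neighborhood of $u^0$, the field $u=(g')^{-1}(v-\lambda)\circ g$ has width $s'$. Uniqueness follows from Proposition \ref{uniq}, since $c\ge8$. \qed

\section{Necessity of the Melnikov conditions}\label{nec}

In this section $u^0=(\alpha,Ar)$.

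\subsection{Perturbations with one harmonic}

\begin{lemma}\label{one}
If $\mathrm P(s,s')$ holds, there is $\gamma>0$ such that for all $k\ne0$
\[d_0(k),\ d_1(k)\ge\gamma e^{-s|k|},\qquad d_2(k)\ge\gamma e^{-(s-s')|k|}.\]
\end{lemma}

\begin{proof}
Fix a small $\rho$. Put $\eta=\eps e^{-s|k|}$, with $\eps$ independent of $k$ and so small that $\mathrm P(s,s')$ applies to the three fields below.

Take $v=u^0+(\eta\cos(k\cdot\theta)\,k/(k\cdot k),0)$. The flow of $v-\lambda$ on $\T^n$ is conjugate to that of $\alpha$ by $\varphi$, and $|\varphi'-I|\le1/2$. So its differential has norm at most $3$ at all positive and negative times. The angle $\psi=k\cdot\theta$ satisfies $\dot\psi=k\cdot(\alpha-\beta)+\eta\cos\psi$. Choose an orbit with $|\dot\psi(0)|\ge\eta$. The transposed differential of the flow multiplies $k$ by $\dot\psi(t)/\dot\psi(0)$, so $|\dot\psi(t)|\ge\eta/3$ for all $t$. The mean speed of $\psi$ is $k\cdot\alpha$. Thus $d_0(k)\ge\eta/3$.

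In particular $\alpha$ is nonresonant. Whenever the first component of $v$ is $\alpha$, it follows that $\beta=0$ and that $\varphi$ is a translation. We may then assume $\varphi=\id$.

Let $e^*$ be a left eigenvector for $a_i$, and take $v=u^0+(0,\eta\cos(k\cdot\theta)\xi)$ with $\xi$ real and $e^*(\xi)\ne0$. Here $\cL_2R=-BR$. So $\mu_2(BR)=0$, and $B=0$ because $\av R$ is near $I$. The $k$-th coefficient of $\cE=0$ gives $(\I k\cdot\alpha-a_i)\,e^*((R_0)_k)=\eta e^*(\xi)/2$. This bounds $d_1$.

Finally let $e'$ be a right eigenvector for $a_{i'}$, and put $\chi(Y)=e^*(Ye')$. Take $v=u^0+(0,\eta\cos(k\cdot\theta)Nr)$ with $N$ real and $\chi(N)\ne0$. Now $\cL_2R=(\eta\cos(k\cdot\theta)N-B)R$. Applying $\mu_2$ gives $B=O(\eta\rho)$. The $k$-th coefficient then gives
\[(\I k\cdot\alpha-a_i+a_{i'})\,\chi(R_k)=\eta\chi(N)/2+O(\eta\rho).\]
Since $R_k=O(e^{-s'|k|})$, this bounds $d_2$.
\end{proof}

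This proves part (1) of Theorem \ref{B}. It also shows that, under the hypothesis of part (2), $d_0$, $d_1$ and $d_2$ are subexponential.

\subsection{Reduction to a scalar equation}
Let $\I a$, with $a\in\R$, be an eigenvalue of $A$. Until the end of \S\ref{convex} we assume one of the following:
\begin{itemize}
\item $a\ne0$ and the hypothesis of Theorem \ref{B}(2) holds;
\item $a=0$ and statement (b) of Theorem \ref{Cthm} holds.
\end{itemize}
Since (b) implies the hypothesis of Theorem \ref{B}(2), all divisors are subexponential in both cases. Put $x(k)=k\cdot\alpha-a$, and let $\cL$ multiply the $k$-th Fourier coefficient by $x(k)$. We shall prove that $|x|$ satisfies (C).

Call a trigonometric polynomial \emph{one-sided} if all its modes have $k_1\ge1$. Let $f(\theta,z)$ be a polynomial in $z$ with one-sided coefficients. The equation
\begin{equation}\label{scalar}
\cL S=f(\theta,S)
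\end{equation}
has a unique formal solution $S=\sum_{k_1\ge1}S_ke^{\I k\cdot\theta}$ with finitely many modes for each value of $k_1$. It is found by induction on $k_1$.

\begin{lemma}\label{bounded}
For each $s>0$ there is $\eps>0$ such that, if $|f|<\eps$ for $|\operatorname{Im}\theta_i|\le s$ and $|z|\le1$, then $|S_k|\le1$ for all $k$.
\end{lemma}

\begin{proof}
Let $P$ be the spectral projection onto the generalized eigenspace $E$ of $\I a$. Choose an eigenvector $\mathbf e\in E$ and a linear form $z$ on $E$ with $z(\mathbf e)=1$ and $|z(Pr)|\le1$ for $|r_i|\le s$. For complex $|\tau|<2$ put
\[v_\tau=u^0+\big(0,\ \I\tau f(\theta,z(Pr))\,\mathbf e\big).\]

If $a=0$, statement (b) gives a small normalized solution of \eqref{eqs} for $v_\tau$, holomorphic in $\tau$.

If $a\ne0$, add the complex conjugate perturbation, which takes its values in $\bar E\subset\ker P$. The resulting real field has a normal form close to the trivial one, with $\varphi=\id$. Now $P$ commutes with $A$ and $B$, and $Pb=0$. So $(PR_0,PR|_E,B|_E)$ solves \eqref{eqs} for the restriction of $v_\tau$ to $\T^n\times E$. Normalize it by a constant matrix $\Gamma$, as at the end of Section \ref{suff}. By Proposition \ref{uniq} it is holomorphic in $\tau$, and trivial for $\tau=0$.

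In both cases expand \eqref{eqs} in powers of $\tau$. By induction on $\nu\ge1$, the terms of order $\nu$ in $\cL_1R_0+b$ and in $\cL_2R+B$ have only modes with $k_1\ge\nu$, and the first of them is a multiple of $\mathbf e$. So the counter terms vanish at order $\nu$. By the normalization, the terms of order $\nu$ in $R_0$ and $R$ again have only such modes, which continues the induction. At $\tau=1$ the Fourier series of $R_0$ is therefore $S\mathbf e$. Since $R_0$ is small, the lemma follows.
\end{proof}

The lemma remains true with $-\cL$ in place of $\cL$, and with any $\pm k_i$ in place of $k_1$.

\subsection{Strong resonances are sparse}
Levels now refer to the function $|x|$. Put $\epsilon=1/(10n)$. Call a vector $k$ of level $j$ \emph{strong} if $|k|\le\ell_j^{1+\epsilon}$, and call $j$ \emph{active} if such a vector exists.

\begin{lemma}\label{sparse}
For large $L$, at most $2n+2$ active levels satisfy $L\le\ell_j\le L^{30n}$.
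\end{lemma}

\begin{proof}
Otherwise choose $n+2$ of them, no two consecutive, and a strong vector $k$ for each. The vectors $(k,-1)\in\Z^{n+1}$ satisfy a nontrivial integer relation with coefficients $O(L^C)$, where $C=C(n)$. Pair this relation with $(\alpha,a)$. If $j$ is the lowest level that occurs in it, we get $e^{-\ell_{j+1}}=O(L^Ce^{-\ell_{j+2}})$. This is false for large $L$.
\end{proof}

Support functions add under Minkowski sums. To prove (C) we may therefore split the vectors into finitely many families, and construct convex sets for each family separately.

For the vectors which are not strong, the cubes of radius $\sum_{i\ge j}\ell_i^{-\epsilon}$ suffice. We split the strong vectors by the sign of $x(k)$, and by the index and sign of a largest coordinate. We also distribute the active levels cyclically into $2n+2$ classes. By symmetry and Lemma \ref{sparse}, it remains to treat the following situation. The levels of the class, from some point on, correspond to values $L_1<L_2<\cdots$ of the sequence $(\ell_i)$, with
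\[L_{j-1}\le L_j^{\epsilon/3}\qquad(L_0=1),\]
and $L_1$ is as large as we like. The vectors to be treated at $L_j$ form the set
\[Y_j=\{k:\ e^{-3L_j/2}<x(k)\le e^{-L_j},\quad |k|\le L_j^{1+\epsilon},\quad k_1\ge|k|/n>0\}.\]

\subsection{Construction of the convex sets}\label{convex}
We build a triangular system of equations $\cL S_j=\Phi_j(\theta,S_1^+,\dots,S_{j-1}^+)$ in which positivity rules out cancellations. We then encode the whole system in one equation \eqref{scalar} with a parameter. Positivity is used in a similar way by Davie \cite{Da}, and polynomial dependence on a parameter by P\'erez-Marco \cite{PM}. The encoding is inspired by MacLane's key polynomials \cite{ML}.

Fix $0<s<1$. In this subsection a hat denotes Fourier coefficients. For a polynomial $\Phi=\sum c_{l,q}e^{\I l\cdot\theta}\omega^q$ in auxiliary variables $\omega_1,\omega_2,\dots$, put
\[[\Phi]=\sum|c_{l,q}|e^{s|l|},\qquad\overline\Phi(\theta)=\Phi(\theta,S_1^+(\theta),S_2^+(\theta),\dots).\]
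We construct by induction polynomials $\Phi_j(\theta,\omega_1,\dots,\omega_{j-1})$ with one-sided coefficients. They determine
\[S_j=\cL^{-1}\overline{\Phi_j},\qquad S_j^+=e^{-L_j/8}\big(S_j+e^{L_j/4}\,\overline{\Phi_j}\big),\]
and the polyhedra
\[P_j=\big\{y:\ y_1\le s,\ \ |y_2|,\dots,|y_n|\le s,\ \ \widehat{S_i^+}(k)\,e^{k\cdot y}\le1\text{ for }i<j,\ k\in Y_i\big\}.\]

\begin{prop}\label{constr}
If $L_1$ is large, the $\Phi_j$ can be chosen so that:
\begin{enumerate}
\item[(i)] $[\Phi_j]\le e^{-L_j/4}$, and the modes of $\overline{\Phi_j}$ have length at most $L_j^{1+2\epsilon}$;
\item[(ii)] $S_j^+$ has nonnegative coefficients, and $\widehat{S_j^+}(k)\ge\exp(L_j/3-h_{P_j}(k))$ for $k\in Y_j$;
\item[(iii)] the coefficients of $S_j$ have modulus at most $1$, and $|S_j^+|\le1$ on $\T^n$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume this for $i<j$ and write $L=L_j$. By (i) and (iii),
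\begin{equation}\label{cheap}
[S_i],\ [\partial_{\theta_\mu}S_i^+]\le e^{L_i^2}\qquad(i<j).
\end{equation}
For $k'\in Y_i$, $i<j$, the number $H(k')=-\log\widehat{S_i^+}(k')$ is finite and nonnegative. So $0\in P_j$. Let
\[\mathcal R=\{k\in\Z^n:\ |k|\le L^{1+2\epsilon},\ |x(k)|\le e^{-L/4}\}\supset Y_j .\]
Since $d_0$ is subexponential, distinct points of $\mathcal R$ are at distance at least $L$. Hence $\#\mathcal R=O(L^{2n\epsilon})$, and so $\#\mathcal R\le L^{1/4}$.

\smallskip
\emph{Step 1: a monomial for each resonance.} Let $k\in Y_j$. By linear programming duality,
\[h_{P_j}(k)=\min\Big\{s|l|+\sum q_{k'}H(k'):\ k=l+\sum q_{k'}k',\ \ l_1\ge0,\ q_{k'}\ge0\Big\},\]
where $l\in\R^n$ and $k'$ runs over $Y_1\cup\dots\cup Y_{j-1}$. In a minimizer, replace each positive $q_{k'}$ by $\lceil q_{k'}\rceil-1$ and adjust $l$. Then $l\in\Z^n$ and $l_1\ge1$. The cost has increased by at most $\sum|k'|\le L_{j-1}^2\le L/100$. Since $|k'|\le nk_1'$, we have $\sum q_{k'}\le|k|$ and $|l|\le(n+1)|k|$. Put
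\[M_k=e^{-s|l|}e^{\I l\cdot\theta}\prod_{i<j}\prod_{k'\in Y_i}\omega_i^{q_{k'}} .\]
Then $[M_k]=1$. The coefficients of $\overline{M_k}$ are nonnegative, and the $k$-th one is at least $\exp(-h_{P_j}(k)-L/100)$. Its modes have length at most $(n+1+L_{j-1}^2)|k|\le L^{1+2\epsilon}$.

\smallskip
\emph{Step 2: removing the other resonances.} The commuting derivations
\[\mathcal D_\mu=-\I\Big(\partial_{\theta_\mu}+\sum_{i<j}(\partial_{\theta_\mu}S_i^+)\,\partial_{\omega_i}\Big)\]
preserve one-sidedness and satisfy $\overline{\mathcal D_\mu\Phi}=-\I\partial_{\theta_\mu}\overline\Phi$. Put
\[\Phi_j=e^{-L/2}\sum_{k\in Y_j}\ \Big(\prod_{k'\in\mathcal R\setminus\{k\}}\ \sum_{\mu=1}^n(\mathcal D_\mu-k'_\mu)^2\Big)M_k .\]
Each term involves at most $2L^{1/4}$ operators $\mathcal D_\mu-k_\mu'$. The degrees in $\theta$ and in $\omega$ stay below $L^2$. By \eqref{cheap}, each operator multiplies $[\,\cdot\,]$ by at most $3L^2e^{L_{j-1}^2}\le e^{L^{1/4}}/n$. Hence
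\[[\Phi_j]\le L^{1/4}e^{-L/2+2\sqrt L}\le e^{-L/4}.\]

On $\overline{M_k}$ the product acts as a Fourier multiplier. This multiplier is nonnegative, vanishes on $\mathcal R\setminus\{k\}$, and is at least $1$ at $k$. So (i) holds, and $\overline{\Phi_j}$ has nonnegative coefficients, which vanish on $\mathcal R\setminus Y_j$.

The polynomial $S_j^+$ is obtained from $\overline{\Phi_j}$ by the multiplier $e^{-L/8}(1/x(k)+e^{L/4})$. It is nonnegative on the modes of $\overline{\Phi_j}$ outside $\mathcal R$, and at least $e^{7L/8}$ on $Y_j$. Since $\frac78-\frac12-\frac1{100}>\frac13$, we obtain (ii).

\smallskip
\emph{Step 3: encoding the system in one equation.} Let $N_i=2^{j-i}$ for $1\le i\le j$, and let $t\in\C\setminus\{0\}$. Define recursively, for $i<j$, the polynomials in $z$
\[\Omega_i=e^{-L_i/8}\Big(t^{N_i}\big(z-\sum_{i'<i}t^{-N_{i'}}S_{i'}\big)+e^{L_i/4}\,\Phi_i(\theta,\Omega_1,\dots,\Omega_{i-1})\Big),\]
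and put
\[f_t(\theta,z)=\sum_{i\le j}t^{-N_i}\,\Phi_i(\theta,\Omega_1,\dots,\Omega_{i-1}).\]
The coefficients of $f_t$ are one-sided. Let $|t|=1$, $|z|\le1$ and $|\operatorname{Im}\theta_\mu|\le s$. By induction, (i) and \eqref{cheap} give
\[|\Omega_i|\le e^{-L_i/8}\Big(2+\sum_{i'<i}e^{L_{i'}^2}\Big)\le1 .\]
So $|f_t|\le\sum_ie^{-L_i/4}$. If $L_1$ is large, Lemma \ref{bounded} applies to $f_t$ for all $|t|=1$.

Now substitute $z=\sum_{i\le j}t^{-N_i}S_i+\xi$, and compute with polynomials in $(t,\xi)$. Since $N_i=2N_{i+1}$, for $i<j$ we have
\[t^{N_i}\Big(z-\sum_{i'<i}t^{-N_{i'}}S_{i'}\Big)\equiv S_i\pmod{t^{N_{i+1}}}.\]
By induction on $i$ it follows that
\[\Phi_i(\theta,\Omega_1,\dots,\Omega_{i-1})\equiv\overline{\Phi_i}\pmod{t^{N_i}},\qquad\Omega_i\equiv S_i^+\pmod{t^{N_{i+1}}},\]
for $i\le j$ and $i<j$ respectively. Hence $f_t=\sum t^{-N_i}\overline{\Phi_i}+\Psi(t,\theta,\xi)$, where $\Psi$ is a polynomial in $(t,\xi)$ with one-sided coefficients. As $\cL S_i=\overline{\Phi_i}$, equation \eqref{scalar} for $f_t$ becomes $\cL\xi=\Psi(t,\theta,\xi)$. Each Fourier coefficient of the formal solution $\xi$ is a polynomial in $t$.

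Thus $\widehat{S_j}(k)$ is the coefficient of $t^{-1}$ in a Laurent polynomial which is bounded by $1$ on the unit circle. So $|\widehat{S_j}(k)|\le1$. Finally, on $\T^n$ we have $|S_j|=O(L^{2n})$ and $|\overline{\Phi_j}|\le[\Phi_j]$. So $|S_j^+|\le1$, and (iii) holds.
\end{proof}

The sets $P_j$ decrease and contain $0$. By (ii),
\[h_{P_j}(k)-h_{P_{j+1}}(k)\ge L_j/3\qquad(k\in Y_j).\]
If $k_1\ge|k|/n>0$, a point of $P_j$ maximizing $k\cdot y$ has $k\cdot y\ge0$, hence $y_1\ge-ns$. So intersecting $P_j$ with $Q_{ns}$ does not change these support values. The sets $3(P_j\cap Q_{ns})$, kept constant between the levels of our class, satisfy \eqref{C} for our family. As $s$ is arbitrary, $|x|$ satisfies (C).

\subsection{Proofs of Theorems \ref{B}, \ref{Cthm} and \ref{D}}
Eigenvalues off the imaginary axis give no small divisors. Adding the convex sets obtained for the nonzero imaginary eigenvalues shows that $d_1$ satisfies (C). This completes the proof of Theorem \ref{B}.

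In Theorem \ref{Cthm}, (a) implies (b) by Theorem \ref{A}, (b) implies (c) by continuity, and (c) implies (a) by Theorem \ref{B}.

For Theorem \ref{D} it remains to see that (b) forces (C) for $d_0$. If $\det A=0$, this is the case $a=0$ above.

Let $n=2$, and suppose that (b) holds but $\alpha$ is not a Bruno vector. It is nonresonant by Lemma \ref{one}. Changing the sign of $\theta_2$ if necessary, assume $\alpha_1\alpha_2<0$. By Yoccoz \cite{Yo}, every irrational non-Bruno rotation number belongs to a nonlinearizable germ of $(\C,0)$. By P\'erez-Marco and Yoccoz \cite{PMY}, this germ is the holonomy of a saddle with the corresponding ratio of eigenvalues. So there is a germ
\[X=\sum_{\mu=1,2}\I z_\mu(\alpha_\mu+f_\mu(z))\,\partial_{z_\mu},\qquad f(0)=0,\]
which is not holomorphically linearizable.

Apply (b) to $(\alpha+f(\tau e^{\I\theta}),Ar)$ for small complex $\tau$. We get $\partial_\alpha\varphi+\beta=\alpha+f(\tau e^{\I\varphi})$. Expanding in $\tau$ shows that $\beta=0$, and that the term of order $\nu$ in $\varphi-\id$ is a homogeneous polynomial of degree $\nu$ in $(e^{\I\theta_1},e^{\I\theta_2})$. Hence $\varphi=\theta+\xi(\tau e^{\I\theta})$ with $\xi$ holomorphic near $0\in\C^2$. Then $z\mapsto(z_\mu e^{\I\xi_\mu(z)})_\mu$ linearizes $X$, a contradiction. \qed

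\section{An application to foci and centers}\label{app}

For real $x$ put $d^x(k)=\min_\pm|k\cdot\alpha\pm x|$.

\begin{prop}\label{ex}
Let $\alpha$ be Diophantine: $|k\cdot\alpha|\ge\gamma|k|^{-\tau}$ for $k\neq0$.
\begin{enumerate}
\item There is $x>0$ such that $d^x$ is subexponential but does not satisfy {\rm(C)}.
\item If $n\ge3$, there is $x>0$ such that $d^x$ satisfies {\rm(C)} but not Bruno's condition, and $d^{2x}$ is subexponential.
\end{enumerate}
\end{prop}

Take $m=2$ and $x$ as in (1). For the focus with exponents $-\eta\pm\I x/2$, $\eta\neq0$, we have $d_1\ge|\eta|$ and $d_2=d^x$. So the normal form holds with arbitrarily small loss of width. For the center with exponents $\pm\I x$ we have $d_1=d^x$, and it fails. With $x$ as in (2), it holds for the center although $d_1$ violates Bruno's condition.

\begin{proof}
Let $c=\tau+2$ in this proof. For small $\Delta$, every interval of length $\Delta/2$ in a fixed bounded set contains some $k\cdot\alpha$ with $|k|\le\Delta^{-c}$. Indeed, take multiples of a vector given by Dirichlet's theorem.

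Let $u_j\perp\alpha$ be unit vectors, let $\eps_j\in(0,1]$ decay at most polynomially, and let $\|\cdot\|$ be the Euclidean norm. Start from a long $k^1\in\Z^n$ with $k^1\cdot\alpha\in[1,2]$. Put $\Delta_j=\exp(-\eps_j\|k^j\|)$ and choose $k^{j+1}\in\Z^n$ with
\[k^{j+1}=\Delta_j^{-2c}u_{j+1}+O(\Delta_j^{-c}),\qquad(k^{j+1}-k^j)\cdot\alpha\in[\Delta_j/2,\Delta_j].\]
Then $x=\lim k^j\cdot\alpha$ satisfies $\Delta_j/2\le x-k^j\cdot\alpha\le2\Delta_j$.

Let $k$ be none of the $k^j$, and let $j$ be least with $|k|\le\Delta_j^{-1/(2\tau)}$. Then $|(k-k^j)\cdot\alpha|\ge4\Delta_j$, so $|k\cdot\alpha-x|\ge\frac\gamma2|k-k^j|^{-\tau}$. Also $|k^j|=O(|k|^{4c\tau})$. Hence $d^x$ has a polynomial lower bound away from the $\pm k^j$, and cubes take care of these vectors in (C). The same argument applies to $d^{2x}$ and the vectors $\pm2k^j$. If $\eps_j\to0$, both functions are subexponential.

For (1), take $u_j=u$ and $\eps_j=1/j$. If (C) held, then at the level $i$ of $k^j$ we would have
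\[h_{C_i}(u)-h_{C_{i+1}}(u)\ge\tfrac23\eps_j-O(\|k^j\|^{-1/2}).\]
These levels are distinct, so the left-hand sides are summable. The right-hand sides are not.

For (2) we turn the directions, as in \cite{AC}. Group the indices into consecutive blocks of sizes $i=3,4,\dots$. In the block of size $i$ take $\eps_j=1/(i^2\log i)$, and place the $u_j$ on a quarter circle at mutual angles at least $1/i$. Since $\sum\eps_j=\infty$, Bruno's condition fails.

To check (C), start from the Euclidean ball of radius $\sigma$ at a late block. At the level of $k^j$, cut off the two caps of depth $2\eps_j$ in the directions $\pm k^j$. Their angular radius is $o(1/i)$, so they do not affect the support values in the other directions of the block. At the end of the block, pass to the ball whose radius is smaller by $2/(i^2\log i)$. These decrements are summable, so the radius stays above $\sigma/2$.
\end{proof}

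\appendix
\section{Local uniqueness and regularity of the normal form}

The interpolation argument below is the one of \cite[Appendix A]{Ma}, where the results are attributed to F\'ejoz. Write $X=(K,R,\lambda)$ and $X^0=(K^0,I,0)$. The matrix $A$ may be complex here.

\begin{prop}\label{uniq}
Let $d_0,d_1$ be subexponential, $8\delta<s'<s$, and $u^0\in\U(\alpha,A)\cap\V_s$. There is $\rho>0$ such that each $v$ with $\|v-u^0\|_s<\rho$ has at most one normalized solution of \eqref{eqs} with $\|X-X^0\|_{s'}<\rho$. If each member of a holomorphic family $v_\tau$ in this ball has such a solution $X_\tau$, then $\tau\mapsto X_\tau$ is holomorphic for the sup norm $\|\cdot\|_0$ on $\T^n$.
\end{prop}

\begin{proof}
Let $X,\hat X$ be such solutions for $v,\hat v$. Put $\Delta=\hat X-X$, $h=\|\hat v-v\|_s$ and $\sigma=s'/8$. Write
\[\hat K-K=K'x+\iota Rz,\qquad\hat R=R(I+Y),\qquad\dot\lambda=\hat\lambda-\lambda .\]
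Subtract the two systems \eqref{eqs} and use the first equality in \eqref{ident}, with $\cE=0$, $F=0$ and $\ell=\infty$. We find $\cL_0x=Z_0$, $\cL_1z=Z_1$ and $\cL_2Y=Z_2$, with $Z_\nu$ as in \eqref{lin}. The data $(f,q)$ consist of a bounded complex linear function of $\hat v-v$ and a remainder. In width $t+\sigma$, for $t\in\{0,4\sigma\}$, the remainder is $O(\|\Delta\|_{t+2\sigma}^2+h\|\Delta\|_{t+2\sigma})$.

These equations and the normalization imply \eqref{lin} and \eqref{fin} for some $\zeta$, which Lemma \ref{finite} determines from $(f,q)$. Also $Y-G_2Z_2$ is a constant matrix commuting with $A$, determined by $\av{RY}\perp\ker[A,\cdot\,]$. So $\Delta$ is the image of $(f,q)$ under a complex linear operator which depends only on $(v,X)$. Since $\sigma>\delta$, this operator is uniformly bounded from width $t+\sigma$ to width $t$.

Take $t=4\sigma$. The three lines theorem gives
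\[\|\Delta\|_{6\sigma}^2\le\|\Delta\|_{4\sigma}\|\Delta\|_{8\sigma}\le2\rho\|\Delta\|_{4\sigma}.\]
So $\|\Delta\|_{4\sigma}=O(h)$ if $\rho$ is small, which proves uniqueness. Now take $t=0$. Then $\Delta$ is a complex linear function of $\hat v-v$ up to $O(h^2)$. This proves complex differentiability.
\end{proof}

\section{Properties of condition (C)}\label{appC}

\begin{lemma}\label{propC}
Let $d$ be one of $d_0,d_1,d_2$, with $\alpha\ne0$.
\begin{enumerate}
\item If $d$ satisfies {\rm(C)}, the $C_j$ can be chosen symmetric and such that \eqref{C} holds for all $k$ with $d(k)\le e^{-\ell_j}$. One sequence can serve finitely many such functions $d$.
\item Bruno's condition implies {\rm(C)}, and {\rm(C)} implies that $d$ is subexponential.
\item If $n=2$, {\rm(C)} is equivalent to Bruno's condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Replace $C_j$ by the Minkowski series $\sum_{i\ge0}(2/3)^i(C_{j+i}-C_{j+i})\subset Q_{6\sigma}$. For $k$ of level $j+i$, the $i$-th term contributes at least $(2/3)^i\ell_{j+i}=\ell_j$ to \eqref{C}. For several functions, add the sequences.

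(2) Let $N_j=\min\{|k|:d(k)\le e^{-\ell_j}\}$. Since $1/N_j$ is comparable to $\sum_{2^\nu\ge N_j}2^{-\nu}$, exchanging sums shows that Bruno's condition is equivalent to $\sum\ell_j/N_j<\infty$. In that case the cubes of radius $\sum_{i\ge j}\ell_i/N_i$ satisfy \eqref{C}. For the second claim, \eqref{C} gives $\log(1/d(k))\le\frac32\ell_j\le3\sigma|k|$ for every $k$ of level $j\ge J$.

(3) Let the unit vector $u$ span $\alpha^\perp$, and take sets as in (1). A vector realizing $N_j$ lies at bounded distance from $\R u$. Hence
\[\ell_j\le N_j\big(h_{C_j}(u)-h_{C_{j+1}}(u)\big)+O(1),\]
and $\sum\ell_j/N_j$ converges.
\end{proof}

\end{document}
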